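\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\tX}{{\widetilde X}}
\newcommand{\tY}{{\widetilde Y}}
\newcommand{\tpi}{{\widetilde\pi}}
\newcommand{\tsigma}{{\widetilde\sigma}}
\newcommand{\DD}{\overline D_1}
\newcommand{\Bap}{\mathrm{Bap}}
\newcommand{\avg}{\frac{1}{2n+1}\sum_{|k|\le n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
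\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Discrete spectrum and the Besicovitch metric:\\ a proof by three couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be an ergodic measure on a full shift $A^\Z$, and let $d_1(x,y)$ be the upper density of the set of places where $x$ and $y$ differ. Kasjan and Keller proved that $\mu$ has discrete spectrum exactly when it is carried by the $d_1$-closure of a single orbit. This closure then consists of the Besicovitch almost periodic generic points, and its metric quotient is an isomorphic model of the system. We give a short proof of their theorem, including all eight of its equivalent conditions, by integrating the Besicovitch distance against three couplings. The tools are the ergodic theorem and the diagonalization of compact self-adjoint operators. Neither compact groups nor Fourier--Bohr coefficients are needed. We also give a short construction of their measures with a common spectrum and different amorphic complexities, which works over every irrational rotation.
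\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\emph{MSC 2020 classification:} 37A30, 37A35, 37B10}}

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Orbits in Besicovitch space}\label{subsec:setting}

Let $\sigma$ be the shift on $A^\Z$, where the finite alphabet $A$ is taken to be a subset of $\N$. For a bounded sequence $u\in\C^\Z$ and for $x,y\in A^\Z$ put
\[
\|u\|:=\limsup_{n\to\infty}\avg|u_k|,\qquad
d_1(x,y):=\big\|(1_{\{x_k\ne y_k\}})_{k\in\Z}\big\|\le\|x-y\|.
\]
The seminorm $\|\cdot\|$ and the \emph{Besicovitch pseudo-metric} $d_1$ are shift invariant, and $d_1$ is a Borel function for the product topology. Identifying points at distance zero gives a map $\tpi:A^\Z\to A^\Z_\sim$ onto a metric space on which $\sigma$ induces an isometry $\tsigma$. This space is complete \cite{BFK}.\footnote{Completeness is used only to read ``relatively compact'' as ``totally bounded''.} We write
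\[
B(x,\epsilon):=\{y:d_1(x,y)<\epsilon\},\qquad
\overline B(x,\epsilon):=\{y:d_1(x,y)\le\epsilon\},\qquad
\cO(x):=\{\sigma^kx:k\in\Z\}.
\]
The \emph{covering number} $\cN_\epsilon(\cO(x))$ is the least number of balls $B(\sigma^kx,\epsilon)$ that cover $\cO(x)$. Its polynomial growth exponent as $\epsilon\to0$ is the \emph{amorphic complexity} of the orbit \cite{FGJ,KK}.

Throughout, $\mu$ is an ergodic $\sigma$-invariant Borel probability measure on $A^\Z$. It has \emph{discrete spectrum} if the eigenfunctions of the unitary operator $Uf=f\circ\sigma$ span a dense subspace of $L^2_\mu$. For a function $f$ on $A^\Z$ let $f_x:=(f(\sigma^kx))_{k\in\Z}$. A \emph{trigonometric polynomial} is a finite linear combination of sequences $(\xi^k)_{k\in\Z}$ with $|\xi|=1$. The space $C(A^\Z)$ refers to the product topology.

\begin{definition}
A point $x\in A^\Z$ is called
\begin{compactenum}[a)]
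\item \emph{generic}, if $\avg f(\sigma^kx)\to\int f\,d\mu$ for all $f\in C(A^\Z)$;
\item \emph{mean almost periodic}, if each set $E_\epsilon(x):=\{k\in\Z:d_1(x,\sigma^kx)<\epsilon\}$, $\epsilon>0$, has bounded gaps;
\item \emph{Besicovitch almost periodic}, if $f_x$ is a $\|\cdot\|$-limit of trigonometric polynomials for all $f\in C(A^\Z)$.
\end{compactenum}
The set of points satisfying both a) and c) is denoted by $\Bap(\mu)$.
\end{definition}

\subsection{Characterizations of discrete spectrum}\label{subsec:history}

Wiener and Wintner \cite{WW} characterized discrete spectrum by the Besicovitch almost periodicity of almost all points, and Vershik \cite{V} by their mean almost periodicity. Lenz, Spindeler and Strungaru \cite{LSS} showed, for general abelian group actions, that one generic point suffices in either case. Kasjan and Keller \cite[Thms.~2.9 and~2.10]{KK} added a geometric description: discrete spectrum means that a single $d_1$-orbit closure $X_\mu$ has full measure, and in this case $X_\mu=\Bap(\mu)$ and $\tpi$ is a measure-theoretic isomorphism. Their two statements are Theorems~\ref{theo:equivalence} and~\ref{theo:structure} below.

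The proof in \cite{KK} is harmonic analysis. Eigenfunctions are carried from a compact orbit closure to $L^2_\mu$ by vector-valued integration, and the phases of two orbits are matched inside closed subgroups of tori. The isomorphism is derived from a conjugacy of measure algebras. The inclusion $\Bap(\mu)\subseteq X_\mu$ rests on \cite[Thm.~4.7]{LSS}, which constructs pointwise defined eigenfunctions from Fourier--Bohr coefficients. The later descriptions of $\Bap(\mu)$ by Wiener--Wintner points \cite{LS,BCKO} are based on these coefficients, too.

A neighbouring line of work characterizes discrete spectrum by bounded complexity or by $\mu$-mean equicontinuity \cite{F,GR,GRM,HLTXY}. Closest to our subject is the dichotomy of Garc\'ia-Ramos \cite{GR} between discrete spectrum and $\mu$-mean expansivity, which he obtained through sequence entropy.\footnote{Expansivity means that the Besicovitch distance has a positive essential infimum for $\mu\times\mu$. The essential infimum of $d_1$ is the number $\DD(\mu)$ defined below, so this dichotomy is a version of (i)$\Leftrightarrow$(ii) in Theorem~\ref{theo:equivalence}.}

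\subsection{A proof by couplings}\label{subsec:idea}

By the ergodic theorem, the mean Besicovitch distance of a suitable random pair of sequences can be computed one coordinate at a time. We use this three times.
\begin{compactenum}[a)]
\item Two samples of $\mu$ are made to agree on a finite set of coordinates. This leads from finite covering numbers directly to $X_\mu$.
\item Two samples of $\mu$ are conditioned to be $d_1$-close. This yields discrete spectrum, and at the same time a formula for the inverse of $\tpi$: the symbol $x_0$ is the limit of the averages of $y_0$ over small balls around $x$.
\item A point of $\Bap(\mu)$ is joined with an approximating trigonometric polynomial. This shows that the point lies in $X_\mu$.
\end{compactenum}
Each argument takes a few lines, and together they replace all the steps of \cite{KK} listed above, as well as the theorem quoted there from \cite{LSS}.

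The ingredients are classical. Passing between mismatch densities and joinings is the basic technique for Ornstein's $\bar d$-distance, see \cite[Sec.~I.9]{Sh}. Producing eigenfunctions from an invariant kernel goes back to Koopman and von Neumann \cite{KvN}, see also \cite[Ch.~4]{Fu}. A generic point is joined with a single character, in order to detect an eigenvalue, in a remark in \cite[Sec.~3]{BCKO} that is attributed to Lema\'nczyk. Our contribution is the choice of couplings which reduces the whole theorem to these ingredients. The elementary facts in Subsection~\ref{subsec:classes} and the step (ii)$\Rightarrow$(vi) are proved along the same lines as in \cite{KK,LSS}.

\subsection{Plan of the paper}

Section~\ref{sec:main} contains the two theorems and their complete proofs. One inequality of \cite{KK} needs a closed ball in place of an open one, see Remark~\ref{rem:closed}. Section~\ref{sec:rotation}, which is not needed for these proofs, treats the family of measures from \cite[Prop.~4.1]{KK}. We replace the construction based on Fibonacci return times by one that uses no arithmetic property of the angle.

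\section{Ergodic measures carried by one orbit closure}\label{sec:main}

\subsection{Orbit closures and covering numbers}\label{subsec:classes}

Following \cite{KK}, let
\[
D_1(x,y):=\inf_{k\in\Z}d_1(\sigma^kx,y).
\]
As $\sigma$ preserves $d_1$, this is a Borel pseudo-metric which is $\sigma$-invariant in each variable. The \emph{class} $\{y:D_1(x,y)=0\}$ of $x$ is the $d_1$-closure of $\cO(x)$. Ergodicity, applied to one variable after the other, shows that $D_1$ equals a constant $\DD(\mu)$ almost everywhere for $\mu\times\mu$. Put
\[
X_\mu:=\{x\in A^\Z: D_1(x,y)=0\text{ for $\mu$-a.e. }y\}.
\]
By the triangle inequality, $X_\mu$ is either empty or the unique class of full measure. So, by Fubini's theorem,
\begin{equation}\label{eq:nonempty}
\DD(\mu)=0\quad\Leftrightarrow\quad X_\mu\ne\emptyset\quad\Leftrightarrow\quad\mu(X_\mu)=1.
\end{equation}
In this case $\tX_\mu:=\tpi(X_\mu)$ is the closure of a $\tsigma$-orbit. Its open sets are therefore countable unions of balls, and $\tpi:X_\mu\to\tX_\mu$ is Borel measurable.

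\begin{lemma}\label{lem:elementary}\leavevmode
\begin{compactenum}[a)]
\item $x$ is mean almost periodic $\Leftrightarrow$ $\cN_\epsilon(\cO(x))<\infty$ for all $\epsilon>0$ $\Leftrightarrow$ $\cO(\tpi x)$ is relatively compact.
\item If $x$ is generic, then $d_1(\sigma^jx,\sigma^kx)=\mu\{y:y_j\ne y_k\}$. So all generic points have the same covering numbers.
\item $\Bap(\mu)$ is a union of classes.
\item If $x\in X_\mu$ and $\epsilon>0$, then
$\mu(\overline B(x,\epsilon))^{-1}\le\cN_\epsilon(\cO(x))\le\mu(B(x,\epsilon/2))^{-1}<\infty$.
\end{compactenum}
\end{lemma}

\begin{proof}
a)\; The balls $B(\sigma^jx,\epsilon)$, $j\in F$, cover $\cO(x)$ if and only if $F+E_\epsilon(x)=\Z$. A finite such $F$ exists if and only if $E_\epsilon(x)$ has bounded gaps. The second equivalence holds because $A^\Z_\sim$ is complete.

b)\; Apply genericity to the indicator function of $\{y:y_j\ne y_k\}$.

c)\; $\Bap(\mu)$ is invariant under $\sigma^{\pm1}$, so we must show that it is $d_1$-closed. If $f$ depends on $M$ coordinates, then $\|f_x-f_y\|\le2M\|f\|_\infty d_1(x,y)$. By uniform approximation, $x\mapsto f_x$ is continuous from $d_1$ to $\|\cdot\|$ for every $f\in C(A^\Z)$. Having the mean value $\int f\,d\mu$ and being a limit of trigonometric polynomials are both $\|\cdot\|$-closed conditions on $f_x$.

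d)\; The balls $B(\sigma^kx,\epsilon/2)$, $k\in\Z$, have equal measure and cover $X_\mu$, so this measure is positive. Points of $\cO(x)$ at mutual distances $\ge\epsilon$ are centres of disjoint such balls, so there are at most $\mu(B(x,\epsilon/2))^{-1}$ of them. The $\epsilon$-balls around a maximal family of this kind cover $\cO(x)$, which gives the upper bound. If finitely many balls $B(\sigma^jx,\epsilon)$ cover $\cO(x)$, then the balls $\overline B(\sigma^jx,\epsilon)$ cover its $d_1$-closure $X_\mu$. This gives the lower bound.
\end{proof}

\subsection{Three couplings}\label{subsec:couplings}

Let $T$ be an invertible transformation preserving a probability measure $P$, not necessarily ergodic. For a bounded measurable real function $g$ put $g^*:=\limsup_n\avg g\circ T^k$. By Birkhoff's theorem this is a limit $P$-almost everywhere. Hence dominated convergence gives
\begin{equation}\label{eq:Birkhoff}
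\int g^*\,d\nu=\lim_{n\to\infty}\avg\int g\circ T^k\,d\nu
\qquad\text{for each probability measure }\nu\ll P.
\end{equation}
For $T$-invariant $\nu$ the right hand side is $\int g\,d\nu$. Note that $g^*=d_1$ when $T=\sigma\times\sigma$ and $g=1_{\{x_0\ne y_0\}}$.

\begin{lemma}[Agreement on a finite set]\label{lem:first}
If $\cN_\epsilon(\cO(z))<\infty$ for a generic point $z$, then $\DD(\mu)\le2\epsilon$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:elementary}b) there are a finite set $F\subset\Z$ and a map $r:\Z\to F$ such that $\mu\{x:x_k\ne x_{r(k)}\}<\epsilon$ for all $k$. Let
\[
\nu:=\sum_C\frac{\mu|_C\times\mu|_C}{\mu(C)},
\]
where $C$ runs through the cylinders of positive measure obtained by fixing the coordinates in $F$. Both marginals of $\nu$ equal $\mu$, and $x_{r(k)}=y_{r(k)}$ for $\nu$-a.e.\ $(x,y)$. Therefore $\nu\{x_k\ne y_k\}<2\epsilon$ for all $k$. As $\nu\ll\mu\times\mu$, identity \eqref{eq:Birkhoff} yields
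\[
\DD(\mu)=\int D_1\,d\nu\le\int d_1\,d\nu\le2\epsilon.\qedhere
\]
\end{proof}

\begin{lemma}[Conditioning on a small distance]\label{lem:second}
If $\DD(\mu)=0$, then
\begin{compactenum}[a)]
\item $\mu$ has discrete spectrum, and
\item there is a Borel map $\psi_0:\tX_\mu\to A$ such that $\psi_0(\tpi x)=x_0$ for $\mu$-a.e.\ $x$.
\end{compactenum}
\end{lemma}

\begin{proof}
The invariant function $x\mapsto\mu(B(x,\epsilon))$ is almost everywhere equal to a constant $m_\epsilon$, which is positive by Lemma~\ref{lem:elementary}d). Define
\[
\nu_\epsilon:=\frac1{m_\epsilon}\,(\mu\times\mu)|_{\{d_1<\epsilon\}},\qquad
K_\epsilon f(x):=\frac1{m_\epsilon}\int_{B(x,\epsilon)}f\,d\mu .
\]
The probability measure $\nu_\epsilon$ is $\sigma\times\sigma$-invariant, so $\nu_\epsilon\{x_k\ne y_k\}=\int d_1\,d\nu_\epsilon\le\epsilon$ for every $k$ by \eqref{eq:Birkhoff}. If $f$ depends on $M$ coordinates, Jensen's inequality now gives
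\begin{equation}\label{eq:approx}
\int|f-K_\epsilon f|^2\,d\mu\le\int|f(x)-f(y)|^2\,d\nu_\epsilon(x,y)\le4M\|f\|_\infty^2\,\epsilon .
\end{equation}

a)\; The kernel of $K_\epsilon$ is bounded, real, symmetric and $\sigma\times\sigma$-invariant. So $K_\epsilon$ is a compact self-adjoint operator on $L^2_\mu$ commuting with $U$. Its range lies in the closed span of its eigenspaces for non-zero eigenvalues. These spaces are finite-dimensional and $U$-invariant, hence spanned by eigenfunctions of $U$. By \eqref{eq:approx}, the closed span of the eigenfunctions of $U$ contains all functions of finitely many coordinates, so it is all of $L^2_\mu$.

b)\; Take $f(x)=x_0$. Then $K_{2^{-n}}f(x)\to x_0$ almost everywhere, because the bounds in \eqref{eq:approx} are summable. The number $K_\epsilon f(x)$ depends only on $\tpi x$. It is a lower semicontinuous function of $\tpi x$ by Fatou's lemma, since $f\ge0$ and the balls are open. Let $\psi_0(\tpi x):=\lim_nK_{2^{-n}}f(x)$ where this limit exists and belongs to $A$, and let $\psi_0$ be a fixed letter elsewhere.
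\end{proof}

\begin{lemma}[Joining with a trigonometric polynomial]\label{lem:third}
$\Bap(\mu)\subseteq X_\mu$.
\end{lemma}

\begin{proof}
Let $x\in\Bap(\mu)$ and $\epsilon>0$. As $x=f_x$ for $f(y)=y_0$, there is a trigonometric polynomial $p$ with $\|x-p\|<\epsilon$. Let $H$ be the closure of $\{\sigma^kp:k\in\Z\}$ in the supremum norm. It is shift invariant, and it is compact, being closed and bounded in a finite-dimensional space. For all $y\in A^\Z$ and $q\in H$,
\begin{equation}\label{eq:triangle}
D_1(x,y)\le\inf_{k\in\Z}\big(\|\sigma^kx-\sigma^kp\|+\|\sigma^kp-q\|_\infty+\|q-y\|\big)\le\epsilon+\|q-y\|.
\end{equation}
Let $\nu$ be a weak limit point of the measures $\avg\delta_{(\sigma^kx,\sigma^kp)}$ on the compact space $A^\Z\times H$. Then $\nu$ is $\sigma\times\sigma$-invariant, its first marginal is $\mu$ because $x$ is generic, and by \eqref{eq:Birkhoff} with $P=\nu$,
\[
\int\|q-y\|\,d\nu(y,q)=\int|q_0-y_0|\,d\nu(y,q)\le\|p-x\|<\epsilon .
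\]
Integrating \eqref{eq:triangle} gives $\int D_1(x,y)\,d\mu(y)\le2\epsilon$. As $\epsilon$ was arbitrary, $x\in X_\mu$.
\end{proof}

\subsection{The theorem of Kasjan and Keller}\label{subsec:theorems}

The conditions below are numbered as in \cite[Thm.~2.9]{KK}.

\begin{theorem}\label{theo:equivalence}
For an ergodic measure $\mu$ on $A^\Z$, each of the following conditions implies all the others.
\begin{compactenum}[(i)]
\item $\DD(\mu)=0$.
\item The spectrum of $\mu$ is discrete.
\item There exists a mean almost periodic generic point.
\item All generic points are mean almost periodic.
\item $\Bap(\mu)\ne\emptyset$.
\item The Besicovitch almost periodic points have full measure.
\item Some generic point has a relatively compact orbit in $A^\Z_\sim$.
\item All generic points have relatively compact orbits in $A^\Z_\sim$.
\end{compactenum}
\end{theorem}

\begin{theorem}\label{theo:structure}
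Under the conditions of Theorem~\ref{theo:equivalence} the following hold.
\begin{compactenum}[a)]
\item The map $\tpi$ is a measure-theoretic isomorphism from $(A^\Z,\sigma,\mu)$ to $(\tX_\mu,\tsigma,\mu\circ\tpi^{-1})$.
\item $X_\mu=\Bap(\mu)$.
\item Whenever $x,y\in X_\mu$ and $\epsilon>0$,
\[
\mu(\overline B(x,\epsilon))^{-1}\le\cN_\epsilon(\cO(x))=\cN_\epsilon(\cO(y))\le\mu(B(x,\epsilon/2))^{-1}.
\]
\end{compactenum}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theo:equivalence}]
Almost every point is generic. This gives (vi)$\Rightarrow$(v) and, together with Lemma~\ref{lem:elementary}a) and b), the equivalence of (iii), (iv), (vii) and (viii).

(iii)$\Rightarrow$(i):\; Let $\epsilon\to0$ in Lemma~\ref{lem:first}.

(i)$\Rightarrow$(iii):\; Apply Lemma~\ref{lem:elementary}d) and a) to a generic point in $X_\mu$.

(i)$\Rightarrow$(ii):\; This is Lemma~\ref{lem:second}a).

(ii)$\Rightarrow$(vi):\; Given $f\in C(A^\Z)$ and $j\ge1$, choose a finite sum $e$ of eigenfunctions with $\int|f-e|\,d\mu<1/j$. For almost every $x$ the sequence $e_x$ is a trigonometric polynomial, and $\|f_x-e_x\|<1/j$ by the ergodic theorem. Discard the exceptional sets for all $j$ and for all $f$ from a countable dense subset of $C(A^\Z)$. The remaining points are Besicovitch almost periodic.

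(v)$\Rightarrow$(i):\; Combine Lemma~\ref{lem:third} with \eqref{eq:nonempty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:structure}]
a)\; With $\psi_0$ from Lemma~\ref{lem:second}b) define the Borel map $\psi:\tX_\mu\to A^\Z$ by $\psi(u):=(\psi_0(\tsigma^ku))_{k\in\Z}$. Then $\psi\circ\tsigma=\sigma\circ\psi$, and $\psi(\tpi x)=x$ almost everywhere. So $\tpi$ and $\psi$ are mutually inverse maps between the invariant Borel sets of full measure
\[
Y:=\{x\in X_\mu:\psi(\tpi x)=x\}\quad\text{and}\quad
\tY:=\{u\in\psi^{-1}(X_\mu):\tpi(\psi u)=u\}.
\]

b)\; By (v) and Lemma~\ref{lem:elementary}c), $\Bap(\mu)$ is a non-empty union of classes. By Lemma~\ref{lem:third} it is contained in the single class $X_\mu$.

c)\; The points $x$ and $y$ are generic by b), so Lemma~\ref{lem:elementary}b) and d) apply.
\end{proof}

\begin{remark}[Open and closed balls]\label{rem:closed}
In \cite[Thm.~2.10c]{KK} the lower bound is written with $B(x,\epsilon)$. The proof given there lets the radius decrease to $\epsilon$, and thus establishes the bound with $\overline B(x,\epsilon)$ stated above. For given $x$ the two balls have the same measure for all but countably many $\epsilon$. At an exceptional radius the bound with the open ball can be false, see Example~\ref{ex:open}.
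\end{remark}

\begin{remark}[The case $\DD(\mu)>0$]
For any ergodic $\mu$ let $\epsilon_*$ be the infimum of all $\epsilon$ for which generic orbits have a finite covering number $\cN_\epsilon$. Then
$\frac12\DD(\mu)\le\epsilon_*\le2\DD(\mu)$.
The first inequality is Lemma~\ref{lem:first}. For the second one let $\epsilon>2\DD(\mu)$. For almost every $x$ the balls $B(\sigma^kx,\epsilon/2)$ cover a set of full measure, which is all that the upper bound in Lemma~\ref{lem:elementary}d) requires.
\end{remark}

\section{$0$-$1$-sequences over an arbitrary irrational rotation}\label{sec:rotation}

\subsection{Windows with prescribed covering numbers}

Fix an irrational $\alpha$. Let $\lambda$ be Lebesgue measure on $\T=\R/\Z$, and let $|h|$ be the distance from $h\in\T$ to $0$. For a Borel set $W\subseteq\T$ define
\[
\varphi(t):=(1_W(t+k\alpha))_{k\in\Z},\qquad
\mu_W:=\lambda\circ\varphi^{-1},\qquad
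\rho_W(h):=\lambda(W\triangle(W+h)).
\]
The measure $\mu_W$ on $\{0,1\}^\Z$ is ergodic, and by Lemma~\ref{lem:elementary}b) its generic points $x$ satisfy
\begin{equation}\label{eq:rho}
d_1(\sigma^jx,\sigma^kx)=\rho_W((j-k)\alpha).
\end{equation}
Let $s>1$ and $\beta:=1-1/s$. The next subsection provides a window $W=W^s$ such that
\begin{compactenum}[(W1)]
\item $\gamma:=\int_We^{-2\pi it}\,dt\ne0$,
\item every cylinder has positive $\mu_W$-measure,
\item $C^{-1}|h|^\beta\le\rho_W(h)\le C|h|^\beta$ for some $C>0$ and all $h\in\T$.
\end{compactenum}
For the golden rotation, the following proposition recovers \cite[Prop.~4.1]{KK}.

\begin{proposition}\label{prop:rotation}
The measures $\mu_s:=\mu_{W^s}$, $s>1$, have these properties.
\begin{compactenum}[a)]
\item $(\{0,1\}^\Z,\sigma,\mu_s)$ is isomorphic to the rotation by $\alpha$. So its spectrum is discrete and equals $\{e^{2\pi i\ell\alpha}:\ell\in\Z\}$.
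\item The orbit of each $\mu_s$-generic point $x$ is dense in $\{0,1\}^\Z$ for the product topology.
\item For such $x$, the product $\epsilon^{s/(s-1)}\cN_\epsilon(\cO(x))$ stays between two positive constants as $\epsilon\to0$. In particular the amorphic complexity is $s/(s-1)$.
\item If $s'<s$, no block code maps a $\mu_s$-generic point to a $\mu_{s'}$-generic point.
\end{compactenum}
\end{proposition}

\begin{proof}
a)\; By the ergodic theorem, $\avg\varphi(t)_k\,e^{-2\pi ik\alpha}\to\gamma e^{2\pi it}$ for almost every $t$. In view of (W1) this is a measurable way to recover $t$ from $\varphi(t)$.

b)\; By (W2) every word occurs in $x$.

c)\; By \eqref{eq:rho} and (W3), the map $\sigma^kx\mapsto k\alpha$ is bi-Lipschitz from $(\cO(x),d_1)$ onto a dense subset of $\T$ with the metric $|t-t'|^\beta$. The covering numbers of such a subset are of order $\epsilon^{-1/\beta}$.

d)\; A block code of length $M$ commutes with $\sigma$ and is $M$-Lipschitz for $d_1$. If it maps $x$ to $x'$, then $\cN_{M\epsilon}(\cO(x'))\le\cN_\epsilon(\cO(x))$ for all $\epsilon$, which c) excludes.
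\end{proof}

\subsection{Construction of the windows}

We first arrange (W1) and (W3), and then insert all words by a small perturbation. We use that $\rho_{V\cup V'}$ and $\rho_{V\triangle V'}$ are at most $\rho_V+\rho_{V'}$, likewise for countable unions, and that an interval $J$ of length $\delta$ satisfies
\begin{equation}\label{eq:interval}
\rho_J(h)\le2\min(\delta,|h|)\le2\delta^{1/s}|h|^\beta.
\end{equation}

\emph{The initial window.} Choose $\kappa$ with $\sum_{n\ge1}\kappa n^{-s}=\frac14$. Divide $[0,\frac14)$, from left to right, into intervals $I_n$ of length $\kappa n^{-s}$, and let $W_0:=I_1\cup I_3\cup I_5\cup\dots$ We claim that
\begin{equation}\label{eq:W0}
\int_{W_0}\cos2\pi t\,dt\ge\frac\kappa2
\qquad\text{and}\qquad
\frac\kappa2\,|h|^\beta\le\rho_{W_0}(h)\le\frac2\beta\,|h|^\beta .
\end{equation}
The integrand is non-negative on $W_0$, and $I_1$ contributes $\sin(2\pi\kappa)/(2\pi)\ge\kappa/2$. Since $\rho_{W_0}$ is even, we may assume $0<h\le\frac12$. Then
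$\rho_{W_0}(h)\le2\sum_n\min(n^{-s},h)\le2\int_0^\infty\min(t^{-s},h)\,dt=2h^\beta/\beta$.
If $h\le\kappa$, there are $\lfloor(\kappa/h)^{1/s}\rfloor\ge\frac\kappa2h^{-1/s}$ intervals $I_n$ of length at least $h$. Subtracting $h$ moves the initial segment of length $h$ of such an $I_n$ into $I_{n-1}$, or out of $[0,\frac14)$ if $n=1$. This changes the value of $1_{W_0}$, so $\rho_{W_0}(h)\ge\frac\kappa2h^\beta$. If $h>\kappa$, all of $I_1$ is moved out of $[0,\frac14)$, so $\rho_{W_0}(h)\ge\kappa$. This proves \eqref{eq:W0}.

\emph{Inserting the words.} Let $w^1,w^2,\dots$ be all non-empty $0$-$1$-words, with lengths $L_1,L_2,\dots$ Suppose that $W_{n-1}$ is defined and has a countable boundary, as $W_0$ does. Pick a point whose rotation orbit misses this boundary. For a short enough interval $J_n$ around it, the intervals $J_n+k\alpha$, $0\le k<L_n$, are disjoint and $1_{W_{n-1}}$ is constant on each of them. We take the length $\delta_n>0$ of $J_n$ so small that, in addition,
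\begin{equation}\label{eq:small}
L_n\delta_n^{1/s}\le2^{-n}\,\frac\kappa8
\qquad\text{and}\qquad
L_n\delta_n\le2^{-n}\,\frac{\delta_j}{L_j}\quad(1\le j<n).
\end{equation}
Let $V_n$ be the union of those $J_n+k\alpha$ on which $1_{W_{n-1}}\ne w^n_k$, and put $W_n:=W_{n-1}\triangle V_n$. This set has a countable boundary again, and $1_{W_n}(t+k\alpha)=w^n_k$ for $t\in J_n$ and $0\le k<L_n$. Finally let $W:=\limsup_nW_n$, so that $W\triangle W_j\subseteq\bigcup_{n>j}V_n$ for all $j\ge0$.

By \eqref{eq:interval} and the first condition in \eqref{eq:small},
\[
\lambda(W\triangle W_0)\le\sum_{n\ge1}L_n\delta_n\le\frac\kappa8
\qquad\text{and}\qquad
|\rho_W(h)-\rho_{W_0}(h)|\le\sum_{n\ge1}\rho_{V_n}(h)\le\frac\kappa4\,|h|^\beta .
\]
So (W1) and (W3) follow from \eqref{eq:W0}. The second condition gives $L_j\,\lambda(W\triangle W_j)\le\delta_j/2$ for $j\ge1$. Hence the points $t\in J_j$ for which $\varphi(t)$ shows the word $w^j$ at the places $0,\dots,L_j-1$ have measure at least $\delta_j/2$. This is (W2).

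\subsection{An exceptional radius}

We close with the example announced in Remark~\ref{rem:closed}.

\begin{example}\label{ex:open}
The middle-thirds Cantor set $K\subset\T$ is a compact null set with $K-K=\T$. Choose $t_1,t_2,\ldots\in K$ such that each $k\alpha$, $k\in\Z$, is a difference of two of these points. Choose $r_1>r_2>\dots>0$ such that the $2r_j$-neighbourhood $G_j$ of $K$ has measure at most $2^{-j-2}$. Let
\[
W:=\bigcup_{j\ge1}(t_j-r_j,t_j+r_j)\qquad\text{and}\qquad\epsilon:=2\lambda(W).
\]
Then $\Z\alpha\subseteq W-W\subseteq\bigcup_j\big((G_j-t_j)\cup(t_j-G_j)\big)$, and so $\lambda(W-W)\le\frac12$. As $W$ is open and $\rho_W(h)=\epsilon-2\lambda(W\cap(W+h))$, we have $\rho_W(h)<\epsilon$ exactly for $h\in W-W$.

Let $\mu=\mu_W$. By \eqref{eq:rho} and the continuity of $\rho_W$, generic orbits are totally bounded, so $\mu(X_\mu)=1$. Moreover $\cN_\epsilon(\cO(x))=1$ for all $x\in X_\mu$, again by \eqref{eq:rho}. On the other hand, for each $h$ the ergodic theorem gives $d_1(\varphi(t),\varphi(t+h))=\rho_W(h)$ for almost every $t$. By Fubini's theorem $\mu(B(x,\epsilon))=\lambda(W-W)$ for almost every $x\in X_\mu$, and for these points
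\[
\mu(B(x,\epsilon))^{-1}\ge2>\cN_\epsilon(\cO(x)).
\]
\end{example}

\end{document}
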